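\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\let\ge=\geqslant
\let\le=\leqslant
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\BF}{\mathfrak{BF}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\Tan}{\mathcal{T}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

\begin{document}
\title[Loewner Theory for Bernstein functions via tangency]{Loewner Theory for Bernstein functions: short proofs via a tangency condition}
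\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evolution families of Bernstein functions describe the Laplace exponents of time-inhomogeneous continuous-state branching processes. Gumenyuk, Hasebe and P\'erez determined the Herglotz vector fields of such families by combining a theorem on arbitrary closed semigroups of holomorphic self-maps with a description of Bernstein generators. We give short proofs of both results in their full generality. They rest on one observation: along a vector field tangent to a semigroup, the hyperbolic distance to that semigroup cannot grow. Bernstein generators are then obtained from an explicit family of Bernstein functions. No product formula, Berkson\,--\,Porta representation, discretization of time or linearization is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Bernstein functions enter Loewner Theory through branching processes. The transition laws of a continuous-state branching process have Laplace transforms of the form $\exp(-xv_{s,t}(\zeta))$, where $x$ is the state at time~$s$ and $v_{s,t}$ is a Bernstein function. The Markov property translates into the rule $v_{s,u}=v_{s,t}\circ v_{t,u}$. Non-zero Bernstein functions extend to holomorphic self-maps of the right half-plane~$\UH$, so one arrives at a reverse evolution family in~$\UH$, see~\cite{GHP2}. It is then natural to ask which vector fields drive such families.

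For homogeneous processes the answer is Silverstein's integral formula \cite[Theorem~4]{Sil}; see also~\cite{CLU}. The inhomogeneous case was settled by Gumenyuk, Hasebe and P\'erez~\cite{GHP}. For any closed semigroup $\U$ of holomorphic self-maps, they showed that the generators of one-parameter semigroups in~$\U$ form a closed convex cone. They also showed that an evolution family lies in~$\U$ exactly when its vector field belongs to this cone at almost every time. For Bernstein functions they described the cone by three conditions equivalent to Silverstein's formula. These are Theorems~1, 2 and~3 of~\cite{GHP}.

The proofs in~\cite{GHP} proceed by approximation. The first uses the Trotter formula and known properties of the cone of all generators. The second uses a product formula, the non-autonomous Berkson\,--\,Porta representation, a change of time, weak integrals of the field over dyadic intervals, and a stability theorem for Carath\'eodory ODEs. The third requires the convergence of an Euler scheme, which is obtained from Valiron's linearization, Abel's equation and Koenigs functions. We refer throughout to the version of~\cite{GHP} of June 2022. According to~\cite{GHP2}, the journal version has a further proof of Silverstein's formula in its Appendix~D; we have not consulted that appendix.

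Our aim is to replace all this machinery by one differential inequality, Lemma~\ref{LM_inv}, which comes from the Schwarz\,--\,Pick Lemma and the triangle inequality.

The ingredients have a history. Invariance of a closed set under a tangent vector field is Nagumo's theorem~\cite{Nag}, and differentiating the distance to the set is a classical way to prove it, cf.~\cite{Bre}. Monotonicity of the hyperbolic distance between two trajectories is a standard route to semicompleteness, see \cite{BCM,AB}. The identification of generators with tangent vectors is familiar from Lie semigroups~\cite{HHL}. For holomorphic maps, a version of it follows from the product formula of Reich and Shoikhet~\cite{RS}, which is how \cite{GHP} obtains one implication of Theorem~\ref{TH_EF}. Finally, $\phi(\cdot+a)-\phi(a)$ is the Esscher transform of a branching mechanism~$\phi$, and probabilists know that it differs from $\phi$ by a Bernstein function, see e.g.~\cite{AD}. What we add is the use of the distance to the semigroup itself, measured at finitely many points, together with the explicit family~\eqref{EQ_uh}.

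\subsection{Organization of the paper and summary of main results}
Section~\ref{S_prelim} fixes the terminology and states the classical facts we need. The proofs occupy Section~\ref{S_results}, where Theorems~\ref{TH_cone}--\ref{TH_BG} carry the same numbers as in~\cite{GHP}. In Section~\ref{SS_gen} we prove the basic lemma, identify the generators with the tangent fields, and deduce that they form a closed convex cone (Theorem~\ref{TH_cone}). Evolution families are treated in Section~\ref{SS_EF} (Theorem~\ref{TH_EF}). Section~\ref{SS_BG} describes the Bernstein generators (Theorem~\ref{TH_BG}) and hence the vector fields of evolution families of Bernstein functions (Corollary~\ref{CR_main}). No result proved in~\cite{GHP} is used. The criteria for absolute continuity in that paper form a separate topic, which we do not discuss.

\section{Preliminaries}\label{S_prelim}
\subsection{One-parameter semigroups of holomorphic self-maps}
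Throughout, $D\subsetneq\C$ is a simply connected domain, and $\Hol(D,E)$ is the set of holomorphic maps $D\to E$ with the topology of locally uniform convergence. The hyperbolic distance $\rho$ of~$D$ has the following standard properties.
\begin{itemize}
\item[H1:] $\rho$ induces the Euclidean topology, and closed $\rho$-balls are compact.
\item[H2:] On each compact subset of $D$ one has $\rho(z,w)\le C|z-w|$ for some constant~$C$.
\item[H3:] $\rho(u(z),u(w))\le\rho(z,w)$ for all $u\in\Hol(D,D)$ and $z,w\in D$.
\end{itemize}

A \textsl{semigroup} is a set $\U\subset\Hol(D,D)$ that contains $\id_D$ and is stable under composition. It is \textsl{topologically closed} if it is closed relative to $\Hol(D,D)$. A \textsl{one-parameter semigroup} is a family $(v_t)_{t\ge0}\subset\Hol(D,D)$, continuous in~$t$, with $v_0=\id_D$ and $v_{s+t}=v_s\circ v_t$.

\begin{result}[{\cite{BP}; see also \cite[Chapter~10]{BCD}}]\label{TH_A}
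For each one-parameter semigroup $(v_t)$ there is $\psi\in\Hol(D,\C)$ such that
\begin{equation}\label{EQ_gen}
v_h=\id_D-h\psi+o(h)\quad\text{locally uniformly in $D$ as $h\to0^+$},
\end{equation}
and $t\mapsto v_t(z)$ solves the problem $\gamma'=-\psi(\gamma)$, $\gamma(0)=z$. Conversely, if $\psi\in\Hol(D,\C)$ and this problem has a solution $[0,+\infty)\to D$ for every $z\in D$, then the solutions define a one-parameter semigroup satisfying~\eqref{EQ_gen}.
\end{result}

One calls $\psi$ the \textsl{infinitesimal generator} of $(v_t)$. We write $\Gen(\U)$ for the set of generators of the one-parameter semigroups contained in~$\U$.

\subsection{Absolutely continuous evolution families}\label{SS_prelimEF}
Let $I$ be $[0,T]$ with $0<T<+\infty$ or $[0,T)$ with $0<T\le+\infty$, and put $\Delta(I):=\{(s,t)\in I^2\colon s\le t\}$. For compact $K\subset D$, let $\|\cdot\|_K$ be the maximum norm on~$K$.

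A \textsl{Herglotz vector field} is a function $\phi\colon D\times I\to\C$ such that each $\phi(\cdot,t)$ is an infinitesimal generator, each $\phi(z,\cdot)$ is measurable, and $t\mapsto\|\phi(\cdot,t)\|_K$ has a majorant in $\Lloc(I)$ for every compact $K\subset D$.

An (absolutely continuous) \textsl{evolution family} is a family $(w_{s,t})_{(s,t)\in\Delta(I)}$ in $\Hol(D,D)$ such that, whenever $s\le t\le t'$ and $z\in D$,
\[
w_{s,s}=\id_D,\qquad w_{s,t'}=w_{t,t'}\circ w_{s,t},\qquad |w_{s,t'}(z)-w_{s,t}(z)|\le\int_t^{t'}\! k_z(r)\,\di r,
\]
with some $k_z\in\Lloc(I)$ depending only on~$z$. For a \textsl{reverse evolution family} the composition is taken in the opposite order.

A Herglotz vector field $\phi$ is \textsl{associated} with an evolution family $(w_{s,t})$ if
\begin{equation}\label{EQ_LK}
w_{s,t}(z)=z-\int_s^t\phi\big(w_{s,r}(z),r\big)\,\di r,\qquad (s,t)\in\Delta(I),\ z\in D.
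\end{equation}
This is the Loewner\,--\,Kufarev equation in integral form. For a reverse evolution family $(v_{s,t})$ the requirement is
\begin{equation}\label{EQ_revLK}
v_{s,t}(z)=z-\int_s^t\phi\big(v_{r,t}(z),r\big)\,\di r,\qquad (s,t)\in\Delta(I),\ z\in D.
\end{equation}
Every family of either kind has an associated field, unique up to a null set of times \cite{BCM,CDG}. Our proofs use only equations \eqref{EQ_LK} and~\eqref{EQ_revLK}.

\subsection{Bernstein functions}
A smooth function $g\colon(0,+\infty)\to\R$ is \textsl{completely monotone} if $(-1)^kg^{(k)}\ge0$ for all $k\ge0$. A smooth function $f\ge0$ on $(0,+\infty)$ is a \textsl{Bernstein function} if $f'$ is completely monotone. Linear combinations of Bernstein functions with non-negative coefficients are clearly Bernstein functions.

\begin{result}[{see \cite[Chapter~3]{SSV}}]\label{TH_B}
Each Bernstein function $f\not\equiv0$ extends to a holomorphic self-map of $\UH:=\{z\colon\operatorname{Re}z>0\}$. These extensions form a topologically closed semigroup $\BF\subset\Hol(\UH,\UH)$.
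\end{result}

\section{Results}\label{S_results}
\subsection{Infinitesimal generators in topologically closed semigroups}\label{SS_gen}
We begin with the structure of~$\Gen(\U)$.

\begin{theorem}\label{TH_cone}
For every topologically closed semigroup $\U\subset\Hol(D,D)$, the set $\Gen(\U)$ is a closed convex cone in $\Hol(D,\C)$.
\end{theorem}

This theorem and the two that follow will be derived from a first-order description of~$\Gen(\U)$.

\begin{definition}
A function $\psi\in\Hol(D,\C)$ is \textsl{tangent} to a semigroup~$\U$ if, for each non-empty finite set $F\subset D$,
\begin{equation}\label{EQ_tan}
\inf_{u\in\U}\,\max_{z\in F}\big|u(z)-z+h\psi(z)\big|=o(h)\quad\text{as $h\to0^+$}.
\end{equation}
The set of all such functions is denoted by $\Tan(\U)$.
\end{definition}

In other words, for each $F$ there are $u_h\in\U$ with $u_h(z)=z-h\psi(z)+o(h)$ for $z\in F$. By~\eqref{EQ_gen}, $\Gen(\U)\subset\Tan(\U)$.

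\begin{lemma}\label{LM_inv}
Let $\U\subset\Hol(D,D)$ be a semigroup, and let $\phi\colon D\times[a,b]\to\C$ satisfy $\phi(\cdot,t)\in\Tan(\U)$ for a.e.~$t$. Call an absolutely continuous curve $\gamma\colon[a,b]\to D$ a trajectory if $\gamma'(t)=-\phi(\gamma(t),t)$ for a.e.~$t$.
\begin{itemize}
\item[\rm(A)] For any trajectories $\gamma_1,\dots,\gamma_n$,
\[
\inf_{u\in\U}\,\max_{1\le j\le n}\rho\big(\gamma_j(b),u(\gamma_j(a))\big)=0.
\]
\item[\rm(B)] Suppose that $\U$ is topologically closed, that $w\in\Hol(D,D)$, and that for each $z\in D$ some trajectory goes from $z$ to $w(z)$. Then $w\in\U$.
\end{itemize}
\end{lemma}

\begin{proof}
(A) Put
\[
\delta(t):=\inf_{u\in\U}\,\max_j\rho\big(\gamma_j(t),u(\gamma_j(a))\big),\qquad t\in[a,b].
\]
We have $\delta(a)=0$ because $\id_D\in\U$. Since $|\delta(t)-\delta(t')|\le\max_j\rho(\gamma_j(t),\gamma_j(t'))$, property H2 shows that $\delta$ is absolutely continuous.

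Almost every $t\in(a,b)$ is such that $\phi(\cdot,t)$ is tangent to~$\U$ and all the $\gamma_j$ satisfy the differential equation at~$t$. Fix such a~$t$ and choose $u_h\in\U$ corresponding to $\phi(\cdot,t)$ and $F:=\{\gamma_1(t),\dots,\gamma_n(t)\}$. Both $\gamma_j(t+h)$ and $u_h(\gamma_j(t))$ equal $\gamma_j(t)-h\phi(\gamma_j(t),t)+o(h)$. Hence, by H2,
\[
\varepsilon(h):=\max_j\rho\big(\gamma_j(t+h),u_h(\gamma_j(t))\big)=o(h).
\]
For every $u\in\U$ we have $u_h\circ u\in\U$, and the triangle inequality and H3 give
\[
\rho\big(\gamma_j(t+h),(u_h\circ u)(\gamma_j(a))\big)\le\varepsilon(h)+\rho\big(\gamma_j(t),u(\gamma_j(a))\big).
\]
Taking the maximum over $j$ and the infimum over $u$, we get $\delta(t+h)\le\delta(t)+o(h)$. So $\delta'\le0$ a.e., and $\delta(b)=0$.

(B) Let $(z_j)$ be a dense sequence in~$D$. By (A) there are $u_n\in\U$ with $\rho(w(z_j),u_n(z_j))<1/n$ for $j\le n$. By H3,
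\[
\rho\big(w(z),u_n(z)\big)\le\frac1n+2\min_{j\le n}\rho(z,z_j),\qquad z\in D.
\]
The right-hand side tends to $0$ locally uniformly. Thus $u_n\to w$, and $w\in\U$.
\end{proof}

\begin{proposition}\label{PR_tan}
If the semigroup $\U$ is topologically closed, then $\Gen(\U)=\Tan(\U)$.
\end{proposition}

\begin{proof}
Let $\psi\in\Tan(\U)$. Suppose that a solution of $\gamma'=-\psi(\gamma)$ in~$D$ has a finite maximal forward interval of existence $[0,2c)$. For $0<t<c$, apply Lemma~\ref{LM_inv}\,(A) on $[0,t]$ to the trajectories $\gamma$ and $\gamma(\cdot+c)$. Together with H3, this yields
\[
\rho\big(\gamma(t),\gamma(t+c)\big)\le\rho\big(\gamma(0),\gamma(c)\big).
\]
As $\gamma([0,c])$ is compact, the whole curve $\gamma$ is $\rho$-bounded. By H1 it stays in a compact subset of~$D$, which contradicts maximality. So $\psi$ generates a one-parameter semigroup $(v_t)$ by Theorem~\ref{TH_A}, and $v_t\in\U$ by Lemma~\ref{LM_inv}\,(B). The opposite inclusion was noted above.
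\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_cone}]
Let $\psi_1,\psi_2\in\Gen(\U)$ generate $(v^1_t)$ and $(v^2_t)$, and let $\alpha,\beta\ge0$. By~\eqref{EQ_gen},
\[
v^1_{\alpha h}\big(v^2_{\beta h}(z)\big)=z-h\big(\alpha\psi_1(z)+\beta\psi_2(z)\big)+o(h),
\]
so $\alpha\psi_1+\beta\psi_2\in\Tan(\U)$. Next, let $\Tan(\U)\ni\psi_n\to\psi$. For each~$n$, the left-hand side of~\eqref{EQ_tan} is at most $h\max_F|\psi-\psi_n|+o(h)$, so $\psi\in\Tan(\U)$. Now apply Proposition~\ref{PR_tan}.
\end{proof}

\subsection{Evolution families in topologically closed semigroups}\label{SS_EF}
Lemma~\ref{LM_inv} already allows the field to depend on time, so little remains to be done in the non-autonomous case.

\begin{theorem}\label{TH_EF}
Let $\U\subset\Hol(D,D)$ be a topologically closed semigroup, and let $\phi$ be the Herglotz vector field associated with an evolution family, or a reverse evolution family, $(w_{s,t})_{(s,t)\in\Delta(I)}$. The following are equivalent:
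\begin{itemize}
\item[\rm(i)] every $w_{s,t}$ belongs to $\U$;
\item[\rm(ii)] $\phi(\cdot,t)\in\Gen(\U)$ for a.e.\ $t\in I$.
\end{itemize}
\end{theorem}

\begin{proof}
If $(v_{s,t})$ satisfies~\eqref{EQ_revLK} and $S\in I$, then the maps $v_{S-t,S-s}$ satisfy~\eqref{EQ_LK} over $[0,S]$ with the field $\phi(z,S-t)$. Countably many intervals $[0,S]$ cover~$I$, so it suffices to treat~\eqref{EQ_LK}.

\smallskip\noindent{\sc Proof of} (ii)\,$\Rightarrow$\,(i).
Since $\Gen(\U)\subset\Tan(\U)$, this is Lemma~\ref{LM_inv}\,(B) on $[s,t]$, applied to the trajectories $r\mapsto w_{s,r}(z)$.

\smallskip\noindent{\sc Proof of} (i)\,$\Rightarrow$\,(ii).
Take countably many closed disks $K\subset D$ whose interiors cover~$D$. For a.e.\ $t\in(0,T)$ and all these disks,
\begin{equation}\label{EQ_Leb}
\int_t^{t+h}\|\phi(\cdot,r)-\phi(\cdot,t)\|_K\,\di r=o(h).
\end{equation}
This is Lebesgue's differentiation theorem for functions with values in $C(K)$. Indeed, let $p$ range over a countable dense subset of $C(K)$. The functions $r\mapsto\|\phi(\cdot,r)-p\|_K$ are measurable, being suprema over a countable dense subset of~$K$, and are locally integrable. At a common Lebesgue point~$t$ of these functions, the integral in~\eqref{EQ_Leb} is at most $2h\|\phi(\cdot,t)-p\|_K+o(h)$ for every~$p$.

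Fix such a $t$. Given $z\in D$, choose one of the disks $K$ with $z$ in its interior. Since $w_{t,r}(z)\to z$ as $r\to t^+$, equation~\eqref{EQ_LK} gives, for small~$h$,
\begin{multline*}
\big|w_{t,t+h}(z)-z+h\phi(z,t)\big|\le\int_t^{t+h}\|\phi(\cdot,r)-\phi(\cdot,t)\|_K\,\di r\\
+\int_t^{t+h}\big|\phi(w_{t,r}(z),t)-\phi(z,t)\big|\,\di r=o(h).
\end{multline*}
By (i), $w_{t,t+h}\in\U$. Hence $\phi(\cdot,t)\in\Tan(\U)$, and Proposition~\ref{PR_tan} gives~(ii).
\end{proof}

\subsection{Bernstein generators}\label{SS_BG}
The elements of $\Gen(\BF)$ are called \textsl{Bernstein generators}.

\subsubsection{Statement of results}
\begin{theorem}\label{TH_BG}
Let $\phi\in\Hol(\UH,\C)$. Then $\phi\in\Gen(\BF)$ if and only if
\begin{itemize}
\item[\rm(i)] $\phi$ is real on $(0,+\infty)$;
\item[\rm(ii)] $\phi(x)$ has a finite limit $\phi(0)\le0$ as $x\to0^+$;
\item[\rm(iii)] $\phi''$ is completely monotone on $(0,+\infty)$.
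\end{itemize}
\end{theorem}

Theorems~\ref{TH_B}, \ref{TH_EF} and~\ref{TH_BG} together answer the question raised in the Introduction.

\begin{corollary}\label{CR_main}
An absolutely continuous evolution family or reverse evolution family in~$\UH$ consists of Bernstein functions if and only if its Herglotz vector field $\phi(\cdot,t)$ satisfies conditions {\rm(i)--(iii)} of Theorem~\ref{TH_BG} for a.e.~$t$.
\end{corollary}

\subsubsection{Proof}
By Proposition~\ref{PR_tan} we need not integrate the field~$\phi$. It is enough to exhibit Bernstein functions with the right first-order expansion.

\begin{proof}[Proof of Theorem~\ref{TH_BG}]
Suppose that $\phi$ generates $(v_t)\subset\BF$. Then $(\id_\UH-v_h)/h\to\phi$ locally uniformly, together with all derivatives. This gives (i) and~(iii). In particular $\phi$ is convex on $(0,+\infty)$, so $\phi(0)$ exists in $(-\infty,+\infty]$. Being concave and non-negative, $v_h$ satisfies $v_h(x)\ge xv_h(1)$ for $0<x\le1$. Therefore $\phi(x)\le x\phi(1)$ for these~$x$, and (ii) follows.

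Conversely, assume (i)--(iii). For $a>0$ and $z\in\UH$ put
\[
f_a(z):=\phi(z+a)-\phi(a)-\phi(z).
\]
On $(0,+\infty)$, the derivative $f_a'(x)=\int_0^a\phi''(x+y)\,\di y$ is completely monotone, and $f_a(0^+)=-\phi(0)\ge0$. So $f_a$ is a Bernstein function. For $\beta\ge0$, so is $x/(1+\beta x)$, whose derivative is $(1+\beta x)^{-2}$. Since $\phi''(a)\ge0$, the function
\begin{equation}\label{EQ_uh}
u_h(z):=\frac{e^{-h\phi'(a)}\,z}{1+\frac12h\phi''(a)z}+hf_a(z)
\end{equation}
belongs to $\BF$ for every $h\ge0$. Expanding in $h$, we find
\[
u_h(z)=z-h\big(\phi(z)-R_a(z)\big)+o(h),
\]
where
\[
R_a(z):=\phi(z+a)-\phi(a)-\phi'(a)z-\tfrac12\phi''(a)z^2.
\]
Thus $\phi-R_a\in\Tan(\BF)=\Gen(\BF)$.

It remains to let $a\to+\infty$. The Taylor series of $\phi$ at~$a$ converges in the disk of radius~$a$, and $|\phi^{(k)}(a)|=(-1)^k\phi^{(k)}(a)$ for $k\ge2$. Hence, for $z\in\UH$ with $|z|\le r<a$,
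\[
|R_a(z)|\le\sum_{k\ge3}\frac{|\phi^{(k)}(a)|}{k!}\,r^k
\le r^2\sum_{k\ge3}\frac{\phi^{(k)}(a)}{(k-2)!}\,(-r)^{k-2}
=r^2\big(\phi''(a-r)-\phi''(a)\big).
\]
The function $\phi''$ is non-negative and non-increasing, so it has a finite limit at~$+\infty$. Consequently $R_a\to0$ locally uniformly in~$\UH$. As $\Gen(\BF)$ is closed by Theorem~\ref{TH_cone}, we conclude that $\phi\in\Gen(\BF)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} R.~Abraham and J.-F.~Delmas, \emph{Changing the branching mechanism of a continuous state branching process using immigration}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{45} (2009), 226--238.

\bibitem{AB} L.~Arosio and F.~Bracci, \emph{Infinitesimal generators and the Loewner equation on complete hyperbolic manifolds}, Anal. Math. Phys. \textbf{1} (2011), 337--350.

\bibitem{BP} E.~Berkson and H.~Porta, \emph{Semigroups of analytic functions and composition operators}, Michigan Math. J. \textbf{25} (1978), 101--115.

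\bibitem{BCM} F.~Bracci, M.\,D.~Contreras and S.~D\'{\i}az-Madrigal, \emph{Evolution families and the Loewner equation I: the unit disc}, J. Reine Angew. Math. \textbf{672} (2012), 1--37.

\bibitem{BCD} F.~Bracci, M.\,D.~Contreras and S.~D\'{\i}az-Madrigal, \emph{Continuous semigroups of holomorphic self-maps of the unit disc}, Springer, Cham, 2020.

\bibitem{Bre} H.~Brezis, \emph{On a characterization of flow-invariant sets}, Comm. Pure Appl. Math. \textbf{23} (1970), 261--263.

\bibitem{CLU} M.\,E.~Caballero, A.~Lambert and G.~Uribe Bravo, \emph{Proof(s) of the Lamperti representation of continuous-state branching processes}, Probab. Surv. \textbf{6} (2009), 62--89.

\bibitem{CDG} M.\,D.~Contreras, S.~D\'{\i}az-Madrigal and P.~Gumenyuk, \emph{Local duality in Loewner equations}, J. Nonlinear Convex Anal. \textbf{15} (2014), 269--297.

\bibitem{GHP} P.~Gumenyuk, T.~Hasebe and J.-L.~P\'erez, \emph{Loewner Theory for Bernstein functions I: evolution families and differential equations}, arXiv:2206.04753 (June 2022). Journal version: Constr. Approx. (2025), DOI 10.1007/s00365-023-09675-9.

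\bibitem{GHP2} P.~Gumenyuk, T.~Hasebe and J.-L.~P\'erez, \emph{Loewner Theory for Bernstein functions II: applications to inhomogeneous continuous-state branching processes}, arXiv:2211.12442.

\bibitem{HHL} J.~Hilgert, K.\,H.~Hofmann and J.\,D.~Lawson, \emph{Lie groups, convex cones, and semigroups}, Oxford University Press, 1989.

\bibitem{Nag} M.~Nagumo, \emph{\"Uber die Lage der Integralkurven gew\"ohnlicher Differentialgleichungen}, Proc. Phys.-Math. Soc. Japan (3) \textbf{24} (1942), 551--559.

\bibitem{RS} S.~Reich and D.~Shoikhet, \emph{Metric domains, holomorphic mappings and nonlinear semigroups}, Abstr. Appl. Anal. \textbf{3} (1998), 203--228.

\bibitem{SSV} R.\,L.~Schilling, R.~Song and Z.~Vondra\v{c}ek, \emph{Bernstein functions: theory and applications}, 2nd ed., De Gruyter, Berlin, 2012.

\bibitem{Sil} M.\,L.~Silverstein, \emph{A new approach to local times}, J. Math. Mech. \textbf{17} (1968), 1023--1054.
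\end{thebibliography}
\end{document}
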